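\documentclass{llncs}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Price of Efficiency in Inequality: A Sharp Iniquity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Iniquity Theorem of Gemici, Koutsoupias, Monnot, Papadimitriou and Piliouras says that tolls raise income inequality in symmetric nonatomic congestion games. It gives no bound on the size of the effect, and it can fail when there are several origin-destination pairs. How much inequality does a given gain in efficiency cost, and in which games does the theorem hold?

Suppose that tolls bring the mean latency of a symmetric game a fraction $\delta$ below what closing roads can achieve. With every income distribution we associate an explicit convex function $\Phi$. On series-parallel networks, the least possible iniquity per unit of latency is exactly $\Phi(\delta)$. On arbitrary networks with polynomial latencies of any fixed degree $d\ge2$ it is $\Phi(\Theta(\delta^2))$, with constants independent of the network. The main step shows that tolls which raise little revenue can be replaced by road closures. We then remove the symmetry hypothesis from the original theorem: for every network and population, its conclusion holds if and only if a multicommodity flow condition is met. The condition always holds when trips are independent of income, has a closed form when there is one destination, and is coNP-complete to decide in general.
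\end{abstract}

\section{Introduction}

A congestion charge is judged by the time it saves and by who pays for it. The first criterion is well understood in routing games, where suitable tolls induce an optimal flow even if agents value money differently \cite{CDR03,FJM04}. Gemici, Koutsoupias, Monnot, Papadimitriou and Piliouras \cite{GKMPP} took up the second. They deduct a small multiple $\alpha$ of each agent's equilibrium cost from her income and compare the Gini coefficients before and after. Their \emph{Iniquity Theorem} states that tolls raise the coefficient whenever all agents have the same origin and destination. They call the rate of increase in $\alpha$ the \emph{iniquity}, and compute it for Pigou's network.

The theorem determines only a sign. It leaves open whether a large gain in efficiency could be bought with negligible inequality. Its authors also show that the sign can be reversed in asymmetric games, and ask for conditions that exclude this.

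\paragraph{Example: Braess's network.}
Some efficiency is indeed free. In Braess's network \cite{Braess}, closing one road saves everybody a quarter of their travel time. No money changes hands, costs remain proportional to income, and the iniquity is zero. The gain due to tolls must therefore be measured against $L^*$, the least equilibrium latency obtainable by closing roads. We say that tolls have \emph{gain} $\delta$ if they bring the mean latency to $(1-\delta)L^*$.

\medskip\noindent{\bf Our contributions.}
In Section~\ref{sec:main} we prove a quantitative Iniquity Theorem (Theorem~\ref{thm:main}). The income distribution enters through a convex function $\Phi$ that vanishes only at $0$. On series-parallel networks, gain $\delta$ forces iniquity at least $L^*\Phi(\delta)$, and this is exact for every distribution and every $\delta\in(0,1)$. On arbitrary networks with polynomial latencies it forces iniquity at least $L^*\Phi(c\delta^2)$, where $c$ depends only on the degree and the range of incomes.

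In Section~\ref{sec:tight} we show that the square cannot be avoided, for any income distribution, already with quadratic latencies. For uniformly distributed incomes, for instance, the least iniquity has order $\delta^2$ on series-parallel networks and order $\delta^4$ in general.

In Section~\ref{sec:asym} we return to the general cost functions of \cite{GKMPP} and determine exactly when their theorem survives without symmetry (Theorem~\ref{thm:asym}). The answer depends on the population through a single number per commodity.

\section{Related Work}

\noindent{\bf Tolls and inequality.}
The model, the iniquity index and the symmetric case of Theorem~\ref{thm:asym} are from \cite{GKMPP}. Jalota et al.\ \cite{Jalota} show that refunds tailored to each income group can undo the rise in inequality, and Maheshwari et al.\ \cite{Maheshwari} design prices for efficiency and equity together. We keep the original setting, in which tolls are the same for all agents and are not refunded.

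\smallskip\noindent{\bf Tolls versus road closures.}
The closest antecedent of our main lemma is due to Cole, Dodis and Roughgarden \cite{CDR06}. For identical agents, with tolls counted as a cost, they prove that tolls never beat edge removal if latencies are affine, and can beat it by a factor linear in the number of nodes if latencies are arbitrary. Lemma~\ref{lem:close} follows their idea of perturbing an extremal configuration, with a second-order argument that handles nonlinear latencies. Milchtaich \cite{Milchtaich} shows that Braess's paradox does not occur in series-parallel networks, and Lemma~\ref{lem:sp} adapts the induction used for such results.

\smallskip\noindent{\bf Approximate equilibria.}
Cheng and Jiang \cite{ChengJiang} find a similar contrast between a linear and a square-root law. An $\epsilon$-approximate equilibrium can improve on the exact one by a fraction of about $\sqrt{d\epsilon}$ in congestion games of degree $d$, but only by $O(\epsilon)$ in series-parallel networks of fixed depth. Their bounds do not cover our setting. As Braess's network shows, a tolled equilibrium with zero iniquity need not be an approximate equilibrium of the untolled game.

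\smallskip\noindent{\bf Taxation.}
The single-crossing argument that links tax rates to Lorenz curves goes back to Jakobsson \cite{Jakobsson} and Fellman \cite{Fellman}. Lemma~\ref{lem:first} is a form of the classical relation between redistribution and Kakwani's progressivity index \cite{Kakwani}. Moyes and Shorrocks \cite{MS98} show that a tax which never raises inequality cannot discriminate between household types. In Theorem~\ref{thm:asym} the population is fixed, and the network limits how the schedules of different groups can differ.

\section{Model Description}

We use the model of \cite{GKMPP}, with several commodities allowed.

\paragraph{Population.}
An agent of rank $x\in[0,1]$ has income $q(x)$, where $q$ is continuous and strictly increasing and $q(0)>0$. Let $\mu=\int_0^1q$. The network is a finite directed multigraph. Each of finitely many commodities $k$ has an origin $s_k$ and a different destination $t_k$ reachable from it. A share $p_k(x)$ of the agents of rank $x$ belongs to commodity $k$. Expectations are over a random agent, whose rank $X$ is uniform on $[0,1]$. The game is \emph{symmetric} if there is a single commodity $(s,t)$.

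\paragraph{Costs.}
Edge $e$ has a load $z_e$ and a toll $\tau_e\ge0$. An agent of rank $x$ on path $P$ has
\[
 \cost=\rho(x)\sum_{e\in P}f_e(q(x),z_e,\tau_e),
\]
where either $\rho=1$ or $\rho=q$ (the forms CF1 and CF2 of \cite{GKMPP}). Each $f_e$ is nonnegative, nonincreasing in income, and nondecreasing in load and toll. The costs are \emph{canonical} if $\rho=q$ and $f_e=\ell_e(z_e)+\tau_e/q(x)$, with continuous, nondecreasing, nonnegative latencies $\ell_e$. Polynomial latencies always have nonnegative coefficients. In an \emph{equilibrium}, every agent takes a path of least cost for her.

\paragraph{Inequality.}
Fix a bounded nondecreasing function $\varphi$ on $[0,1]$. To a distribution with quantile function $q$ it assigns the inequality $W(q)=\int\varphi q/\int q$ \cite{Mehran}. The choice $\varphi(x)=2x-1$ gives the Gini coefficient $G$. The indicator of $(p,1]$ gives one minus the Lorenz curve at $p$. Put
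\[
 \omega(x)=W(q)-\varphi(x).
\]
This function is nonincreasing and $\int\omega q=0$. So there is a \emph{pivot} $x^*$ with $\omega\ge0$ to its left and $\omega\le0$ to its right. Except in Lemma~\ref{lem:first} and Section~\ref{sec:asym} we take $W=G$, and then $x^*=(1+G(q))/2$.

\paragraph{Iniquity.}
Let $q_\alpha$ be the quantile function of the \emph{ex post} income $q(X)-\alpha\cdot\cost$, where $\alpha>0$ is small enough that these incomes are positive. The iniquity is $I=\lim_{\alpha\to0^+}(G(q_\alpha)-G(q))/\alpha$.

\paragraph{Efficiency.}
In a symmetric canonical game without tolls, all agents have the same equilibrium latency, and its value is unique \cite{BMW}. Let $L^*$ be the minimum of this value over all subnetworks that contain an $s$--$t$ path, and assume $L^*>0$. For series-parallel networks $L^*$ is just the untolled equilibrium latency \cite{Milchtaich}. For a tolled equilibrium, $C$ denotes the mean latency, $R=\sum_ez_e\tau_e$ the revenue, and $\delta=1-C/L^*$ the gain.

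\section{Efficiency Is Paid for in Inequality}\label{sec:main}

Define
\[
 K(x)=\frac1\mu\int_0^1\omega(y)\min\{q(y),q(x)\}\,dy
     =\frac1\mu\int_x^1\bigl(2y-1-G(q)\bigr)\bigl(q(y)-q(x)\bigr)\,dy ,
\]
and let $\Phi$ be the greatest convex function on $[0,1]$ with $\Phi(u)\le K(1-u)$ for all $u$.

The second formula shows that $K$ is continuous, is nonincreasing on $[x^*,1]$, and vanishes at $1$. For $x<1$ we have $K(x)>0$. Indeed, with $h(y)=\min\{1,q(x)/q(y)\}$ we can write $\mu K(x)=\int\omega q\,(h-h(x^*))$, and this integrand is nonnegative and is positive near $1$. By Carath\'eodory's theorem, for each $v\in[0,1]$,
\begin{equation}\label{eq:hull}
 \Phi(v)=\beta_1K(1-u_1)+\beta_2K(1-u_2)\quad\text{for some convex combination } v=\beta_1u_1+\beta_2u_2 .
\end{equation}
Hence $\Phi(0)=0$, and $\Phi$ is positive and increasing on $(0,1]$.

\begin{theorem}\label{thm:main}
{\bf The Sharp Iniquity Theorem.} Fix $q$, and consider equilibria of symmetric games with canonical costs and arbitrary tolls. Let $0<\delta<1$.
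\begin{enumerate}
\item[(a)] On a series-parallel network, gain at least $\delta$ implies $I\ge L^*\Phi(\delta)$. The infimum of $I/L^*$ over all such equilibria equals $\Phi(\delta)$.
\item[(b)] On any network with polynomial latencies of degree at most $d$, where $d\ge1$, gain at least $\delta$ implies
\[
 R\ge\frac{q(0)L^*\delta^2}{4d(d+1)}\qquad\text{and}\qquad
 I\ge L^*\Phi(c_1\delta^2),\quad\text{where } c_1=\frac{q(0)}{4d(d+1)q(1)} .
\]
\item[(c)] There is a constant $c_2$, depending only on $q$, such that whenever $c_2\delta^2\le1$, some game with quadratic latencies has an equilibrium with gain at least $\delta$ and $I\le L^*\Phi(c_2\delta^2)$.
\end{enumerate}
Moreover $G(q_\alpha)-G(q)\ge\alpha I$, so the lower bounds apply to every admissible $\alpha$.
\end{theorem}

The lower bounds rest on four lemmas. The first two express iniquity, mean latency and revenue as integrals against one measure, whose total mass is the cost of the poorest agent in units of time. The third bounds that mass on series-parallel networks. The fourth, which is the main step, converts tolls into road closures on any network. Part (c) is proved in Section~\ref{sec:tight}.

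\begin{lemma}\label{lem:first}
In any game and for any measure $W$, with $\mu_\alpha=\int q_\alpha$,
\[
 \mu_\alpha\bigl(W(q_\alpha)-W(q)\bigr)\ge\alpha\,\E[\omega(X)\,\cost],
\]
and the two sides differ by $o(\alpha)$ as $\alpha\to0$. In particular, taking $W=G$ gives $I=\E[\omega(X)\,\cost]/\mu$.
\end{lemma}

\begin{proof}
Let $Z=q(X)-\alpha\cdot\cost$, and let $X_\alpha$ be the rank of $Z$, with ties broken at random. Then $\mu_\alpha W(q_\alpha)=\E[\varphi(X_\alpha)Z]$. Since $\int\omega q=0$, the left side minus the right side equals $\E[(\varphi(X_\alpha)-\varphi(X))Z]$. This is nonnegative by the rearrangement inequality.

The same inequality gives $\E[(\varphi(X_\alpha)-\varphi(X))q(X)]\le0$. So the difference is at most $\alpha\E[|\varphi(X_\alpha)-\varphi(X)|\,\cost]$. Costs are bounded and $q$ is strictly increasing, so $X_\alpha\to X$. As $\varphi$ is bounded and almost everywhere continuous, the difference is $o(\alpha)$. \qed
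\end{proof}

For the rest of this section the game is symmetric and canonical. Given an equilibrium, let $\ell_P$ and $\tau_P$ be the latency and toll of path $P$, and put
\[
 m=\min_P\bigl(\ell_P+\tau_P/q(0)\bigr).
\]

\begin{lemma}\label{lem:measure}
There is a finitely supported measure $\nu\ge0$ on $[0,1]$ such that an agent with income $y$ has cost $\int\min\{y,q(x)\}\,d\nu(x)$. It satisfies
\[
 m=\int d\nu,\qquad C=\int x\,d\nu,\qquad R=\int(1-x)q(x)\,d\nu,\qquad I=\int K\,d\nu .
\]
Consequently $R\le q(1)(m-C)$ and, if $m>0$, $I\ge m\,\Phi(1-C/m)$.
\end{lemma}

\begin{proof}
The cost $\min_P(y\ell_P+\tau_P)$ is concave and piecewise linear in $y\in[q(0),q(1)]$, with nonnegative slopes and intercepts. For each interior kink $q(x)$, let $\nu(\{x\})$ be the drop in slope. Let $\nu(\{1\})$ be the last slope, and let $\nu(\{0\})$ be the first intercept divided by $q(0)$. This gives the representation, and $y=q(0)$ gives the formula for $m$.

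Away from the kinks and endpoints, an agent's latency is the slope and her toll is the intercept. For rank $x$ these are $\nu((x,1])$ and $\int_{[0,x)}q\,d\nu$. Integrating over $x$ gives $C$ and $R$, and Lemma~\ref{lem:first} gives $I$. Finally, Jensen's inequality yields $I\ge\int\Phi(1-x)\,d\nu\ge m\Phi(1-C/m)$. \qed
\end{proof}

\begin{lemma}\label{lem:sp}
On a series-parallel network, $m\ge L^*$.
\end{lemma}

\begin{proof}
Let $h$ be an untolled equilibrium. Call latency plus toll divided by income the \emph{time cost}. Consider a component of the series-parallel decomposition through which the tolled equilibrium sends a positive mass, at least as large as the mass sent by $h$. We claim that some agent crosses it at a time cost at least the distance across it under the latencies of $h$.

This is clear for one edge. In a parallel composition one of the two parts satisfies the hypothesis, and we take its agent. In a series composition both parts do, and we take the poorer of the two agents. She crosses each part optimally, and the least time cost of crossing a part is nonincreasing in income. This proves the claim.

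Applied to the whole network, the claim gives an agent with time cost at least $L^*$. No agent has time cost above $m$. \qed
\end{proof}

A \emph{unit flow} is a nonnegative $s$--$t$ edge flow of value $1$, possibly with cycles. For a function $\pi$ on the nodes, let $\nabla\pi_e$ be its value at the head of $e$ minus its value at the tail.

\begin{lemma}\label{lem:close}
Let the latencies be polynomials of degree at most $d$, and let $0<u<1$. For a unit flow $z$ and a function $\pi$ on the nodes, put $r_e=\nabla\pi_e-\ell_e(z_e)$ and
\[
 J(z,\pi)=u\sum_ez_e\ell_e(z_e)+\sum_ez_e\,\psi(r_e),\qquad\text{where }\psi(r)=\max\{dr,-r\}.
\]
Then $uL^*\le(1+u)^dJ(z,\pi)$ for all $z$ and $\pi$.
\end{lemma}

\begin{proof}
We may assume that every latency has a positive linear coefficient. Otherwise add $\epsilon z$ to each and let $\epsilon\to0$. Both sides converge, because a limit of equilibria is an equilibrium and the equilibrium latency of each subnetwork is unique.

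\emph{A minimizer exists.} Since $J\ge u\sum z_e\ell_e(z_e)$, we can restrict $z$ to a compact set. Fix $\pi=0$ at one node of each weakly connected component. For fixed $z$, the function $J$ is nonnegative and is affine on each cell of the arrangement of hyperplanes $r_e=0$. So it is minimized at a vertex of that arrangement. There $r_e=0$ on a spanning forest, whence $|\pi|\le\sum_e\ell_e(z_e)$. Thus $\pi$ can be restricted to a compact set too. It suffices to prove the lemma for a minimizer $(z,\pi)$. Let $H=\{e:z_e>0\}$.

\emph{At a minimizer, $r_e\le0$ on $H$.} Suppose $r_a>0$ for some $a\in H$. On the space of signed circulations supported in $H$, take the inner product $\langle\xi,\zeta\rangle=\sum_e\ell_e'\xi_e\zeta_e$, with derivatives evaluated at $z_e$. Choose $\xi$ in this space with $\langle\xi,\zeta\rangle=-\zeta_a$ for all $\zeta$. The vector $(\ell_e'\xi_e+\mathbf1_{e=a})_{e\in H}$ is orthogonal to all circulations in the usual sense, so it equals $\nabla\chi$ on $H$ for some $\chi$. If $\xi=0$, replacing $\pi$ by $\pi-\lambda\chi$ with small $\lambda>0$ lowers $J$. Hence
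\[
 Q:=\langle\xi,\xi\rangle=-\xi_a>0 .
\]
Move to $(z+\lambda\xi,\pi+\lambda\chi)$, which is feasible for small $\lambda$ of either sign. For $e\in H$, the residual $r_e$ becomes $r_e+\lambda\mathbf1_{e=a}-\gamma_e$, where
\[
 \gamma_e=\ell_e(z_e+\lambda\xi_e)-\ell_e(z_e)-\lambda\ell_e'\xi_e=\tfrac12\lambda^2\ell_e''\xi_e^2+O(|\lambda|^3)
\]
is nonnegative by convexity. So the new value of $\psi$ on $e$ is at most $\psi(r_e)+d\lambda\mathbf1_{e=a}+\gamma_e$. Averaged over $\lambda$ and $-\lambda$, the change in $J$ is therefore at most
\[
 \lambda^2\Bigl[u\sum_e\bigl(\ell_e'+\tfrac12z_e\ell_e''\bigr)\xi_e^2+\tfrac12\sum_ez_e\ell_e''\xi_e^2+d\,\xi_a\Bigr]+O(|\lambda|^3).
\]
Since $z_e\ell_e''\le(d-1)\ell_e'$, the bracket is at most
\[
 \Bigl(u\,\frac{d+1}2+\frac{d-1}2-d\Bigr)Q=-(1-u)\,\frac{d+1}2\,Q<0 .
\]
This contradicts minimality.

\emph{Closing the edges outside $H$.} Put $\epsilon'=-\sum_ez_er_e\ge0$ and $C'=\sum_ez_e\ell_e(z_e)$, so that $J=uC'+\epsilon'$. Let $h$ be an untolled equilibrium of $H$, with latency $L_H\ge L^*$. The Beckmann potential $\mathcal B(z)=\sum_e\int_0^{z_e}\ell_e$ is convex with gradient $\ell(z)$. As $r\le0$ on $H$, and $h$ and $z$ are both unit flows,
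\[
 \ell(z)\cdot h\ge\nabla\pi\cdot h=\nabla\pi\cdot z=\ell(z)\cdot z-\epsilon' .
\]
Hence $\mathcal B(h)\ge\mathcal B(z)-\epsilon'$. Also $\ell(h)\cdot z\ge L_H=\ell(h)\cdot h$, so $\mathcal B((1+u)z)\ge\mathcal B(h)+uL_H$. Combining the two,
\[
 uL_H\le\mathcal B((1+u)z)-\mathcal B(z)+\epsilon'\le u(1+u)^dC'+\epsilon'\le(1+u)^dJ,
\]
as required. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, except part (c)]
The last assertion follows from Lemma~\ref{lem:first}, since $I\ge0$ and $\mu_\alpha\le\mu$. The lower bounds increase with $\delta$, so we may take the gain to be exactly $\delta$.

(a) Lemmas~\ref{lem:measure} and~\ref{lem:sp} give $I\ge m\Phi(1-C/m)\ge L^*\Phi(\delta)$.

For equality, take \eqref{eq:hull} with $v=\delta$, put $x_i=1-u_i$, and suppose first that $x_1,x_2>0$. Join two blocks in series. Block $i$ has a free link of constant latency $\beta_i$, in parallel with a link of latency $\beta_i\max\{0,z-u_i\}/x_i$ and toll $\beta_iq(x_i)$. Every connected untolled subnetwork of the block has equilibrium latency $\beta_i$, so $L^*=1$. With tolls, it is an equilibrium for exactly the ranks above $x_i$ to take the second link. Then $\nu$ has mass $\beta_i$ at $x_i$, so $C=1-\delta$ and $I=\Phi(\delta)$. If some $x_i$ is zero, perturb $x_1,x_2$ to positive values with the same mean and use the continuity of $K$.

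(b) Discard the nodes not reachable from $s$. Let $z$ be the equilibrium flow, and let $\pi$ be the distance from $s$ under the lengths $\ell_e(z_e)+\tau_e/q(0)$. Then $r_e\le\tau_e/q(0)$ and $\sum_ez_er_e=m-C\ge0$. So the negative and positive parts of $r$ satisfy $\sum z_er_e^-\le\sum z_er_e^+\le R/q(0)$, and $J\le uC+(d+1)R/q(0)$. Lemma~\ref{lem:close} and $(1+u)^{-d}\ge1-du$ give
\[
 (d+1)R/q(0)\ge uL^*(1-du)-uC=uL^*(\delta-du).
\]
Taking $u=\delta/(2d)$ proves the bound on $R$.

By Lemma~\ref{lem:measure} it follows that $m\ge m_0:=C+c_1\delta^2L^*$. Note that $m_0\le L^*$. Since $\Phi$ is increasing and convex with $\Phi(0)=0$,
\[
 I\ge m\Phi(1-C/m)\ge m_0\,\Phi(c_1\delta^2L^*/m_0)\ge L^*\Phi(c_1\delta^2),
\]
which completes the proof. \qed
\end{proof}

\paragraph{Smooth distributions.}
If $q$ has a finite positive derivative at $1$, then $K(1-u)=\Theta(u^2)$ and so $\Phi(v)=\Theta(v^2)$. For small $\delta$, the infimum of $I/L^*$ is then $\Theta(\delta^2)$ on series-parallel networks, and $\Theta(\delta^4)$ on general networks of any fixed degree $d\ge2$.

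\paragraph{Part (b) needs a restriction on the latencies.}
Take Braess's network and $0<\epsilon<1/2$. Let $sv$ and $wt$ have latency $0$ up to load $(1+\epsilon)/2$, and let $sw$ and $vt$ have latency $1$ up to load $(1-\epsilon)/2$. Let all four reach latency $2$ when these loads are exceeded by $\epsilon/4$. Give $vw$ latency $0$ and toll $q(1-\epsilon)$. An untolled equilibrium with latency below $2$ would use all five edges, which forces latency at least $1$ on both $sv$ and $wt$. So $L^*\ge2$. With the toll, it is an equilibrium for the richest $\epsilon$ to use $vw$. The gain is then at least $1/2$, while $I=K(1-\epsilon)$ tends to $0$ with $\epsilon$.

\section{Two Extremal Networks}\label{sec:tight}

To match $\Phi$ for every income distribution, we must be free to choose both how many agents pay a toll and how much time each of them saves.

\begin{lemma}\label{lem:examples}
There is an absolute constant $c_0>0$ with the following property. For every $q$ and all $u,\eta\in(0,1]$, some game with quadratic latencies has an equilibrium with gain at least $c_0\sqrt{u\eta}$ and with $I\le\eta L^*K(1-u')$ for some $u'\le u$.
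\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}(c)]
Let $\kappa=\min_{[0,x^*]}K/K(x^*)\in(0,1]$ and $c_2=2/(c_0^2\kappa(1-x^*))$. Take \eqref{eq:hull} with $v=c_2\delta^2$, numbered so that $\beta_1u_1\ge v/2$. Apply the lemma with $u=\min\{u_1,1-x^*\}$ and $\eta=\kappa\beta_1$. Then $u\eta\ge(1-x^*)\kappa v/2$, so the gain is at least $\delta$. As $K$ is nonincreasing on $[x^*,1]$, we get $I/L^*\le\eta K(1-u)\le\beta_1K(1-u_1)\le\Phi(v)$. \qed
\end{proof}

We prove Lemma~\ref{lem:examples} with one network for $u\le\eta$ and another for $u>\eta$. Flow is measured in convenient units and rescaled to total mass $1$ at the end.

\paragraph{Cores.}
A \emph{core} is a network with a \emph{nominal} $s$--$t$ flow of value $V$ and a \emph{height} for each node, where $s$ has height $0$ and $t$ has height $T$. The height difference along each edge equals its nominal latency plus a nonnegative \emph{slack}. The nominal flow must decompose into $S$ units on paths of maximum total slack $Y$, and $V-S$ units on paths of zero slack. The core has \emph{margin} $(A,B)$, where $0<A\le T$ and $0<B\le V$, if every untolled equilibrium of every subnetwork, for any demand, has latency above $T+A$ or value at most $V-B$.

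Given such a core, add a direct $s$--$t$ edge with nominal flow $V_0=BT/(2A)$ and latency $Tz/V_0$, and let the demand be $V+V_0$. At latency at most $T+A$ this edge carries at most $V_0+B/2$. Hence $L^*>T+A$.

Let $u'=S/(V+V_0)$ and $\theta=q(1-u')$, and let the toll on each edge be $\theta$ times its slack. A path of total slack $\sigma$ costs $yT+(\theta-y)\sigma$ to an agent with income $y$. So the nominal flow is an equilibrium when the richest $u'$ take the paths of slack $Y$. The cost at income $y$ is $(T-Y)y+Y\min\{y,\theta\}$. Thus $C\le T$ and
\begin{equation}\label{eq:core}
 \delta\ge\frac A{2T},\qquad u'\le\frac{2AS}{BT},\qquad \frac I{L^*}\le\frac YT\,K(1-u').
\end{equation}

To verify a margin, we fix an untolled equilibrium of a subnetwork. The \emph{offset} $g$ of a node that carries flow is its distance from $s$ minus its height. Along a used edge, $g$ changes by the latency minus the height difference. Below, slacks are zero unless specified, and ``const'' is the nonnegative constant determined by the heights.

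\paragraph{The first core: few agents pay.}
Let $\Lambda\ge10$ and $T\ge17\Lambda(N+1)$. There are $N$ cells. Cell $i$ has nodes $a_i,v_i,w_i,b_i$ at heights $17\Lambda i$ plus $0,4,5,9$ respectively. The edges are as follows.
\[
\begin{array}{l|c|c|c}
 \text{edges}&\text{latency}&\ \text{nominal flow}\ &\ \text{slack}\\\hline
 a_iv_i,\ w_ib_i& z^2&2&0\\
 a_iw_i,\ v_ib_i& 3+2z^2&1&0\\
 v_iw_i& z/2&2&0\\
 \text{lanes } sa_i,\ b_it&\ \text{const}+\Lambda(z/3)^2\ &3&0\\
 \text{express edges } sv_1,\ w_iv_{i+1},\ w_Nt\ &\text{const}+8\Lambda z&1&8\Lambda
\end{array}
\]
One unit follows all the express edges. Three more units cross each cell, one on each $a_i$--$b_i$ path. So $V=3N+1$, $S=1$ and $Y=8\Lambda(N+1)$. The express traffic congests $v_iw_i$ by just the amount that makes each cell efficient, and closing roads cannot reproduce that amount.

\begin{lemma}\label{lem:core1}
There are absolute constants $\Lambda$, $A$ and $N_0$ such that the first core has margin $(A,NA/(4\Lambda))$ for all $N\ge N_0$.
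\end{lemma}

\begin{proof}
Suppose $g(t)\le A$, where $A\in(0,1]$ will be fixed below. Along a used lane $g$ changes by $\Lambda((z/3)^2-1)>-\Lambda$. Along a used express edge it changes by $8\Lambda(z-2)$. Along a used path inside a cell it falls by at most $9$.

\emph{Express edges carry at most $5/2$.} Across an express edge with more flow, $g$ rises by more than $4\Lambda$. So $g>2\Lambda$ at its head or $g<-2\Lambda$ at its tail. In the first case, no flow from the head can leave its cell by the lane, since that would give $g(t)>\Lambda-9\ge1$. All of it enters the next express edge, whose head again has $g>2\Lambda$. Repeating this, we reach a contradiction at $t$. In the second case the same argument runs backwards to $s$.

\emph{Loads of cells.} Let $x_i$ and $y_i$ be the flows on $sa_i$ and $b_it$, and call $x_i+y_i$ the load of cell $i$. If the cell has no used $a_i$--$b_i$ path, each of $x_i,y_i$ also passes through an express edge, so the load is at most $5$. Otherwise let $D_i$ be the latency of such a path. Then $g(t)=\Lambda((x_i^2+y_i^2)/9-2)+D_i-9$, which gives
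\begin{equation}\label{eq:load}
 6(x_i+y_i-6)\le\frac{9(9+A-D_i)}\Lambda-(x_i-3)^2-(y_i-3)^2 .
\end{equation}
Call a cell \emph{balanced} if $x_i$ and $y_i$ are within $\Lambda^{-1/3}$ of $3$. Every load is at most $6+15/\Lambda$. The load of an unbalanced cell is at most $6+15/\Lambda-\Lambda^{-2/3}/6$.

\emph{Balanced cells are slow.} We claim that for some $A>0$ and all large $\Lambda$, if cells $i-1$, $i$ and $i+1$ are balanced then $D_i\ge9+2A$. If not, there is a sequence of such triples with $\Lambda\to\infty$ in which the flows at the middle cell converge and $D:=\lim D_i\le9$.

A balanced cell has load above $5$, so it has a used $a$--$b$ path. Every other node of the cell that carries flow is joined to this path by a used edge. Flows inside the cell are bounded and $g(a)=o(\Lambda)$, so $g=o(\Lambda)$ throughout the three cells. Each express edge at the middle cell therefore carries $0$ or $2+o(1)$. By conservation, both carry the same amount $\beta\in\{0,2\}$ in the limit.

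Suppose one of $av,aw,vb,wb$ carries $3$ in the limit. It has latency at least $9$ and, as $\beta<3$, lies on an $a$--$b$ path with positive flow. The rest of that path has positive latency, so $D>9$. Hence all four edges have positive flow. Write $z$ and $z'$ for the flows on $aw$ and $vb$. Adding the latencies of $avb$ and $awb$ gives
\[
 2D=(3-z)^2+(3+2z'^2)+(3+2z^2)+(3-z')^2=18+3(z-1)^2+3(z'-1)^2 .
\]
So $z=z'=1$. Then $vw$ carries $1+\beta>0$, and its latency $(1+\beta)/2$ must equal that of $aw$ minus that of $av$, which is $1$. This is impossible for $\beta\in\{0,2\}$, and the claim follows.

\emph{Summing up.} By \eqref{eq:load}, the middle cell of a balanced triple has load at most $6-A/\Lambda$. If $U$ cells are unbalanced, at most $3U+2$ cells are not of this kind. So the loads sum to at most
\[
 6N-\frac{NA}\Lambda+\frac{16(3U+2)}\Lambda-\frac U{6\Lambda^{2/3}}\le6N-\frac{NA}\Lambda+1,
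\]
once $\Lambda$ is a large enough constant. Twice the value of the flow is this sum plus the flows on the first and last express edges. The value is thus at most $V+2-NA/(2\Lambda)$, and any $N_0\ge8\Lambda/A$ suffices. \qed
\end{proof}

\paragraph{The second core: many agents pay.}
Now $\Lambda$ is a free parameter and $T=2\Lambda+5M$. There are nodes $a_0,\dots,a_M$, with $a_i$ at height $\Lambda+5i$. For $1\le i\le M$, cell $i$ consists of $a_i$, a node $c_i$ at the height of $a_{i-1}$, and nodes $v_i,w_i$ one unit above $c_i$.
\[
\begin{array}{l|c|c|c}
 \text{edges}&\text{latency}&\ \text{nominal flow}\ &\ \text{slack}\\\hline
 a_{i-1}v_i,\ a_{i-1}w_i& z^2&1&0\\
 v_ia_i,\ w_ia_i& z^2&2&0\\
 c_iv_i&1&1&0\\
 c_iw_i&0&1&1\\
 \text{lanes } sc_i,\ a_it\ \ (1\le i\le M)\ &\ \text{const}+\Lambda(z/2)^2\ &2&0\\
 \text{end edges } sa_0,\ a_Mt&\Lambda&2&0
\end{array}
\]
Two units run from one end edge to the other. Two more enter and leave each cell by its lanes, one through $v_i$ and one through $w_i$. A path visits at most one $c_i$, so $V=2M+2$, $S=M$ and $Y=1$.

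\begin{lemma}\label{lem:core2}
Let $\epsilon=10^{-3}$. If $\Lambda\ge22M^2/\epsilon$, the second core has margin $(\epsilon M,\epsilon/2)$.
\end{lemma}

\begin{proof}
Suppose $g(t)\le\epsilon M$ and the value exceeds $V-\epsilon/2$. Let $x_i$ and $y_i$ be the flows on the entry and exit lanes of cell $i$. For $0\le i\le M$, let $r_i$ be the flow that leaves $a_i$ other than by a lane.

The offset is constant along used end edges, and falls by at most $5$ along a used path from $a_{i-1}$ or $c_i$ to $a_i$. Along a used lane it changes by $\Lambda((z/2)^2-1)\ge\Lambda(z-2)$. Put $\gamma=11M/\Lambda$, so that $M\gamma\le\epsilon/2$. Then
\begin{equation}\label{eq:lanes}
 g(a_i)\le6M\ \Rightarrow\ x_i\le2+\gamma,\qquad g(a_i)\ge-5M\ \Rightarrow\ y_i\le2+\gamma .
\end{equation}

Suppose first that some $r_i$ is zero. Cut the sequence of cells into runs at all such indices. Each used path meets exactly one run, and no run uses both end edges. We show that a run carries at most $2+\gamma$ units per cell.
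\begin{itemize}
\item If it is fed by the first end edge, then $g(a_i)\ge-5M$ on it and all its flow leaves by lanes.
\item If it feeds the last end edge, then $g(a_i)\le6M$ on it and all its flow enters by lanes.
\item Otherwise, assuming it carries flow, split it just before its first cell with $g(a_i)>0$, if there is one. Then $g(a_i)\le0$ in the first part and $g(a_i)\ge-5M$ in the second. Every path enters by a lane of the first part or leaves by a lane of the second.
\end{itemize}
In each case \eqref{eq:lanes} gives the bound. The value is then at most $2M+\epsilon/2$, a contradiction.

So every $r_i$ is positive. Then $-5M\le g(a_i)\le6M$ for all $i$, and every lane carries at most $2+\gamma$. For each $i$ the value equals $\sum_{j<i}y_j+r_{i-1}+\sum_{j\ge i}x_j$. Therefore
\[
 r_{i-1}\ge2-\epsilon\qquad\text{and}\qquad r_{i-1}+x_i\ge4-\epsilon .
\]
Since $g(t)\le\epsilon M$, for some $i$ the distance $D$ from $a_{i-1}$ to $a_i$ is at most $5+\epsilon$. Let $z_1,\dots,z_4$ be the flows on $a_{i-1}v_i$, $a_{i-1}w_i$, $v_ia_i$ and $w_ia_i$. Both $z_1$ and $z_2$ are positive, for otherwise $D\ge2(2-\epsilon)^2$. So $2D=\sum_jz_j^2$, and
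\[
 \|z-(1,1,2,2)\|^2=2D-2r_{i-1}-4(r_{i-1}+x_i)+10\le8\epsilon<10^{-2}.
\]
Hence $z_3>z_1$ and $z_4>z_2$, so both edges out of $c_i$ are used. This requires $z_4^2-z_3^2=1$, whereas $z_4^2-z_3^2\le2.1^2-1.9^2<1$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:examples}]
Let $T_0$ be a large absolute constant. The implied constants below do not depend on it.

If $u\le\eta$, use the first core with $N=\lceil N_0\sqrt{\eta/u}\,\rceil$ and $T=T_0/\sqrt{u\eta}$. This is allowed because $T\ge T_0\sqrt{\eta/u}$. By Lemma~\ref{lem:core1} and \eqref{eq:core}, we have $u'=O(1/(NT))$, $Y/T=O(N/T)$ and $\delta=\Omega(1/T)$.

If $u>\eta$, use the second core with $M=\lceil\sqrt{u/\eta}\,\rceil$ and $T=T_0/\eta$. This is allowed because $T\ge T_0M^2/4$. By Lemma~\ref{lem:core2} and \eqref{eq:core}, we have $u'=O(M^2/T)$, $Y/T=1/T$ and $\delta=\Omega(M/T)$.

In both cases $u'=O(u/T_0)$, $Y/T=O(\eta/T_0)$ and $\delta=\Omega(\sqrt{u\eta}/T_0)$. Fixing $T_0$ large enough proves the lemma. \qed
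\end{proof}

\section{The Asymmetric Case}\label{sec:asym}

We now allow any number of commodities, general edge cost functions, and any measure $W$. Give commodity $k$ the weight
\[
 b_k=\int_0^1\omega(x)\rho(x)p_k(x)\,dx .
\]
Call it \emph{poor} if $b_k>0$ and \emph{rich} if $b_k<0$. For edge lengths $\lambda\ge0$, write $\dist_\lambda$ for the shortest-path distance.

\begin{theorem}\label{thm:asym}
{\bf The Iniquity Theorem without symmetry.} Fix the network, the population, the form $\rho$ and the measure $W$. The following are equivalent.
\begin{enumerate}
\item[(i)] $W(q_\alpha)\ge W(q)$ for all edge cost functions, all tolls, every equilibrium and every admissible $\alpha$.
\item[(ii)] $\sum_kb_k\dist_\lambda(s_k,t_k)\ge0$ for all lengths $\lambda\ge0$.
\item[(iii)] However one path $P_k$ is chosen for each poor commodity, the capacities $\sum_{k\text{ poor}:\,e\in P_k}b_k$ admit a fractional multicommodity flow that sends $|b_k|$ from $s_k$ to $t_k$ for every rich $k$.
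\end{enumerate}
If they fail, inequality strictly decreases in some game with constant latencies and positive tolls.
\end{theorem}

\begin{proof}
Assume (ii) and fix an equilibrium with loads $z$. Put $\lambda_e(x)=f_e(q(x),z_e,\tau_e)$. An agent of rank $x$ in commodity $k$ has cost $\rho(x)\dist_{\lambda(x)}(s_k,t_k)$. This distance is nonincreasing in $x$, and $\omega$ changes sign at the pivot, so
\[
 \omega(x)\dist_{\lambda(x)}(s_k,t_k)\ge\omega(x)\dist_{\lambda(x^*)}(s_k,t_k)\quad\text{for all }x .
\]
Multiply by $\rho(x)p_k(x)$, integrate, and sum over $k$. This gives $\E[\omega(X)\cost]\ge\sum_kb_k\dist_{\lambda(x^*)}(s_k,t_k)\ge0$, and Lemma~\ref{lem:first} yields (i).

If (ii) fails for $\lambda$, take $f_e=\lambda_e+\tau_e/q(x)$. For small positive tolls $\E[\omega(X)\cost]<0$. By Lemma~\ref{lem:first}, $W(q_\alpha)<W(q)$ for small $\alpha$.

Finally, demands can be routed fractionally within given capacities if and only if, for all $\lambda\ge0$, the sum of capacity times length is at least the sum of demand times distance. This is linear programming duality \cite{Iri,OK}. So (iii) says that
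\[
 \sum_{k\text{ poor}}b_k\lambda(P_k)\ge\sum_{k\text{ rich}}|b_k|\dist_\lambda(s_k,t_k)
\]
for all $\lambda$ and all choices of paths. Minimizing over the paths gives (ii). \qed
\end{proof}

\begin{corollary}\label{cor:asym}
\begin{enumerate}
\item[(a)] A population satisfies (i) on every network, with every placement of the terminals, if and only if no commodity is rich. For the Gini coefficient and $\rho=q$, this means that all commodities of positive mass have the same income-weighted mean rank $\int xqp_k/\int qp_k$.
\item[(b)] If commodity and income are independent, then on every network the ex post Lorenz curve lies weakly below the ex ante one.
\item[(c)] If all commodities have the same destination $t$, then (i) holds if and only if, for every node $v\ne t$, the commodities all of whose paths visit $v$ have nonnegative total weight.
\item[(d)] Given a network, terminals, and rational weights $b_k$ with sum zero, deciding (iii) is coNP-complete, even for acyclic networks. For the Gini coefficient and $\rho=q$, every such weight vector arises, up to a positive factor, from a population with any prescribed $q$.
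\end{enumerate}
\end{corollary}

Part (b) with a single commodity is the Iniquity Theorem of \cite{GKMPP}.

\begin{proof}
(a) If no commodity is rich, (ii) is immediate. For the converse, give each commodity its own isolated edge. When $\rho=q$ the weights sum to zero, so they must all vanish. For the Gini coefficient, $b_k=0$ says that the mean rank of commodity $k$ is $x^*$, which is that of the whole population.

(b) Each $p_k$ is constant, so $b_k=p_k\int\omega\rho$. For $\rho=q$ this is zero. For $\rho=1$ it is nonnegative, since $\int\omega=\int\omega q\,(1/q-1/q(x^*))\ge0$. Apply (a) with $\varphi$ the indicator of $(p,1]$, for each $p$.

(c) For necessity, take $\lambda=1$ on the edges leaving $v$ and $\lambda=0$ elsewhere. For sufficiency, let $v^+$ be the first node after $v$ that lies on all $v$--$t$ paths, that is, its parent in the dominator tree. The nodes on all $s_k$--$t$ paths are $s_k,s_k^+,s_k^{++},\dots,t$, in this order, and $\dist_\lambda(s_k,t)$ is the sum of the distances between consecutive ones. So the sum in (ii) is a combination of the stated total weights with the nonnegative coefficients $\dist_\lambda(v,v^+)$.

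(d) A choice of paths that violates (iii) can be checked by linear programming. For hardness, take a CNF formula with $n\ge2$ clauses, each having only positive or only negative literals. Satisfiability of such formulas is NP-complete \cite{Gold}.

Create nodes $s$ and $t$, a path $s\to v_i\to t$ for each variable $i$, and a commodity $(s,t)$ of weight $-1$. For a positive clause $j$, add a node $t_j$, edges $v_it_j$ for its variables, and a commodity $(s,t_j)$ of weight $1$. For a negative clause $j$, add a node $s_j$, edges $s_jv_i$ for its variables, and a commodity $(s_j,t)$ of weight $1$.

A choice of paths selects one variable per clause. The rich commodity can be routed exactly when some variable is selected by clauses of both signs. So (iii) fails exactly when the formula is satisfiable. To make the weights sum to zero, add a separate path of two edges, with a commodity of weight $n-1$ along the whole path and one of weight $1-n$ on each edge. This does not affect (iii).

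To realize weights $b_1,\dots,b_r$ with sum zero, take $p_k=1/r+\epsilon b_k\,\mathrm{sign}\,\omega$ for small $\epsilon>0$. The resulting weights are $\epsilon b_k\int|\omega|q$. \qed
\end{proof}

\section{Conclusion}

In a symmetric game with latencies of bounded degree, efficiency beyond what road closures provide has a price in inequality that no choice of network can make negligible. That price is $\Phi(\Theta(\delta^2))$ for every income distribution and every degree $d\ge2$. On series-parallel networks it is exactly $\Phi(\delta)$, with no restriction on the latencies. In asymmetric games, a flow condition on one weight per commodity decides whether inequality can ever fall.

Two questions remain open. We have not matched the constants $c_1$ and $c_2$, and in particular we do not know the right dependence on the degree. Also, our extremal networks use quadratic latencies, so Theorem~\ref{thm:main}(b) may not be optimal for affine ones.

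\end{document}
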